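\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\title{On nefness without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be an $n$-dimensional log canonical pair which is proper but
not necessarily projective. We prove that a line bundle $L$ on $X$ is nef if
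$qL-(K_X+\Delta)$ is nef for some rational number $q>n+1$, and we obtain sharp
smaller bounds when $L$ is pseudo-effective. In particular, a non-uniruled
Moishezon manifold whose canonical class is divisible by an integer $q\geq n$
has nef canonical bundle. As applications, we prove the rationality theorem
for an arbitrary nef line bundle on a proper log canonical pair, and a
basepoint-free theorem for proper quasi-log canonical pairs in which the line
bundle is not assumed to be nef.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We begin with the projective case. Let $X$ be a smooth complex projective
variety of dimension $n$ such that $K_X\equiv qL$ for a line bundle $L$ and a
positive integer $q$. If $K_X$ is not nef, then Mori's theorem (see
\cite{mori}) provides a rational curve $C$ with $0<-K_X\cdot C\leq n+1$.
Since $L\cdot C$ is an integer, we obtain:
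\begin{itemize}
\item[($\ast$)] if $q>n+1$, then $K_X$ is nef.
\end{itemize}
For Fano manifolds, this is the bound on the index due to Kobayashi and Ochiai
(see \cite{ko}).

No polarization appears in ($\ast$). So we can ask whether it holds for every
smooth complete variety, or for every Moishezon manifold. The usual proofs do
not answer this question. Bend and break needs an ample divisor in order to
stop, and the cohomological proof of the cone theorem starts from an ample
divisor and moves it to the boundary of the nef cone. A smooth complete variety
may have no nontrivial nef line bundle at all (see \cite{fujino-payne}).

We give an affirmative answer, for all log canonical pairs.

\begin{thm}[Nefness criterion]\label{thm1.1}
Let $(X,\Delta)$ be a log canonical pair such that $X$ is an $n$-dimensional
{\em{proper}} algebraic space and $\Delta$ is a $\Q$-divisor. Let $L$ be a line
bundle on $X$ such that $qL-(K_X+\Delta)$ is nef for a positive rational number
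$q$. Then $L$ is nef in each of the following cases:
\begin{itemize}
\item[(a)] $q>n+1$,
\item[(b)] $L$ is pseudo-effective and $q>n$,
\item[(c)] $L$ is pseudo-effective, $(X,\Delta)$ is kawamata log terminal, and
$q\geq n$.
\end{itemize}
\end{thm}

None of the three bounds can be lowered (see Subsection \ref{subsec7.1}). For
manifolds, the theorem reads as follows.

\begin{cor}[Moishezon manifolds]\label{cor1.2}
Let $X$ be an $n$-dimensional Moishezon manifold such that $K_X\equiv qL$ for a
line bundle $L$ and a positive integer $q$. Assume that $K_X$ is not nef. Then
$q\leq n+1$. If $X$ is not uniruled, then $q\leq n-1$.
\end{cor}

Koll\'ar studied the canonical class of Moishezon threefolds with Picard group
$\mathbb Z$ in \cite[Section 5.3]{kollar-flips}. Among other things, he showed
that it is nef if it is big. Bonavero found that this fails in dimension at
least four (see \cite{bonavero}). Bonavero and Takayama bounded the index of a
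Fano manifold which has a non-projective smooth blow-down (see
\cite{bonavero-takayama}). Shokurov and Villalobos-Paz applied the minimal
model program to a projective resolution in order to obtain projectivity
criteria (see \cite{shokurov} and \cite{villalobos}), and Hacon, Li, and Xie
did the same in Fujiki's class $\mathcal C$ (see \cite{hlx}). These criteria
produce rational curves but do not bound their degrees. To the best of our
knowledge, Corollary \ref{cor1.2} is new even for smooth complete varieties of
general type.

The closest earlier result for proper varieties is the rationality theorem. It
is known for a kawamata log terminal pair and a nef and {\em{big}} line bundle
(see \cite[Theorem 3.5]{km} and \cite[Theorem 11.7]{lyu-murayama}). By Theorem
\ref{thm1.1}, we can drop the bigness and allow log canonical singularities.

\begin{cor}[Rationality theorem]\label{cor1.3}
Let $(X,\Delta)$ be as in Theorem \ref{thm1.1}. Assume that $K_X+\Delta$ is not
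nef and that $a(K_X+\Delta)$ is Cartier for a positive integer $a$. Let $H$ be
any nef line bundle on $X$ and put
$$
r=\max\{t\in \mathbb R_{\geq 0} \mid H+t(K_X+\Delta)\ \text{is nef}\,\}.
$$
Then $r/a$ is a rational number whose denominator is at most $a(n+1)$.
\end{cor}

Fujino proved the basepoint-free theorem of Reid--Fukuda type for nef divisors
on proper quasi-log schemes (see \cite[Theorem 1.1]{fujino-qls}). For quasi-log
canonical pairs and large $q$, the nefness assumption in his theorem turns out
to be automatic.

\begin{cor}[Basepoint-free theorem without nefness]\label{cor1.4}
Let $[X,\omega]$ be a proper quasi-log canonical pair with a $\Q$-structure and
let $L$ be a Cartier divisor on $X$. If $qL-\omega$ is nef for a rational
number $q>\dim X+1$, then $L$ is nef. If $qL-\omega$ is moreover log big with
respect to $[X,\omega]$, then $|mL|$ is basepoint-free for all sufficiently
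large integers $m$.
\end{cor}

All of these results come from the next theorem. Its assumption says that $qL$
is the log canonical class of a generalized log canonical pair in the sense of
\cite{birkar-zhang}.

\begin{thm}[Bounds for the index]\label{thm1.5}
Let $L$ be a line bundle on an $n$-dimensional normal proper algebraic space
$X$. Assume that $(X,L)$ has an lc structure of index $q$ {\em{(}}see
Definition \ref{def2.1}{\em{)}}.
\begin{itemize}
\item[(i)] If $L$ is not pseudo-effective, then $q\leq n+1$.
\item[(ii)] If $L$ is pseudo-effective and is not nef, then there exists an
integral closed subspace $W\subsetneq X$ such that $L|_W$ is not
pseudo-effective and
$$
q\leq \dim W+1.
$$
If the structure is klt, then we can choose $W$ with $q<\dim W+1$.
\end{itemize}
\end{thm}

Here is an outline of the proof. The main point is (ii). On a projective
resolution $Y$ of $X$, we write $qL\sim_\Q P+E$, where $P$ is nef and $E$ is
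exceptional over a minimal model. We add a multiple of $E$ to the boundary
until a component $S$ of $E$ has coefficient one. For a general pair, the log
canonical class may well be nef on $S$, and then adjunction to $S$ gives no
information. We show that this cannot happen when the class is more than twice
a Cartier divisor (see Theorem \ref{thm5.1}). On a model where $S$ is about to
be contracted, we compare two differents on $S$. At a point of index $r$, their
coefficients are congruent modulo $q/r$, and one exceeds the other by at most
$2/r$. This forces an inequality, which shows that $L|_S$ is not
pseudo-effective. Thus (ii) is reduced to (i) in dimension $n-1$. For (i), we
may assume that $Y$ is rationally connected, and we count the zeros of the
polynomial $\chi(Y,\OO_Y(tL))$ as in \cite{ko}. Kodaira vanishing is not
available. Instead, we follow the cohomology of a rounding of $tL$ along two
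minimal model programs, one over $X$ and one ending with a Mori fiber space.

The comparison of cohomology groups on the two sides of a flip, for line
bundles in a suitable range, is a known idea (see, for example,
\cite{thaddeus} and \cite{halpern-leistner}). So is the creation of a log
canonical center from the negative part of a Zariski decomposition (see, for
example, \cite{birkar-wzd}).

\begin{rem}\label{rem1.6}
The proof of Theorem \ref{thm1.5} (ii) uses one minimal model of a projective
generalized pair. Its existence in general is a theorem of the recent preprint
\cite{openai}. The results of \cite{bchm} are enough for (i), and they are
enough for (ii) when the structure is klt and $L$ or the nef part is big (see
Remark \ref{rem2.7}). In particular, Corollary \ref{cor1.2} for manifolds of
general type does not depend on \cite{openai}.
\end{rem}

Section \ref{sec2} fixes the notation and lists the results that we quote. In
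Section \ref{sec3}, we prove two vanishing theorems, and in Section \ref{sec4}
we use them to treat line bundles which are not pseudo-effective. Section
\ref{sec5} contains the comparison of differents. In Section \ref{sec6}, we
prove the results stated above. Section \ref{sec7} comments on their sharpness
and on what remains open.

\medskip

The base field is $\mathbb C$. A {\em{variety}} is an integral separated scheme
of finite type. A {\em{proper space}} is an integral proper algebraic space. By
\cite{artin}, proper spaces are the same as irreducible reduced Moishezon
spaces. The reader may think only of complete varieties.

\section{Preliminaries}\label{sec2}

We follow \cite{km} for singularities of pairs, and we use the abbreviations
lc, klt, plt, dlt, and MMP. For a $\Q$-divisor $B=\sum b_iB_i$, we put
$$
B^{>0}=\sum_{b_i>0}b_iB_i,\qquad B^{<0}=\sum_{b_i<0}b_iB_i,\qquad
B^{=1}=\sum_{b_i=1}B_i,
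$$
and $\{B\}=B-\lfloor B\rfloor$. Given a morphism $Y\to X$, the symbol
$\sim_{\Q,X}$ denotes $\Q$-linear equivalence up to the pull-back of a
$\Q$-line bundle on $X$.

Let $X$ be a proper space. By Chow's lemma and resolution of singularities,
there is a birational morphism $p\colon Y\to X$ from a smooth projective
variety. For a line bundle $L$ on $X$, we denote by $L_Y$ a Cartier divisor
with $\OO_Y(L_Y)\simeq p^*L$. We say that $L$ is {\em{nef}}, or
{\em{pseudo-effective}}, if $L_Y$ is so. This is independent of $p$, and
nefness is equivalent to having nonnegative degree on all curves of $X$. If
$U\to X$ is an \'etale morphism from a quasi-projective variety, then
$Y_U:=Y\times_XU$ is a smooth quasi-projective variety, and $Y_U\to U$ is
projective and birational. Hence statements which are \'etale local on $X$,
such as the negativity lemma, apply to $p$.

We will use the following two elementary facts. A pseudo-effective divisor on a
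smooth projective variety has nonnegative degree on every curve through a very
general point. If $V\to T$ is a surjective morphism of projective varieties
with $\dim T<\dim V$, and $\Sigma\subset V$ is closed of codimension at least
two, then a general point of $V$ lies on a complete curve which is contained in
a fiber and is disjoint from $\Sigma$.

\begin{defn}[Lc structures]\label{def2.1}
Let $L$ be a line bundle on a normal proper space $X$ and let $q$ be a positive
rational number. An {\em{lc structure of index $q$}} on $(X,L)$ is a triple
$(p\colon Y\to X,B,M)$ such that
\begin{itemize}
\item[(1)] $Y$ is a smooth projective variety and $p$ is birational,
\item[(2)] $B$ is a $\Q$-divisor on $Y$ with simple normal crossing support,
its coefficients are at most one, and $B^{<0}$ is $p$-exceptional,
\item[(3)] $M$ is a nef $\Q$-divisor on $Y$, and
\item[(4)] $K_Y+B+M\sim_\Q qL_Y$.
\end{itemize}
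We call it {\em{klt}} if $B^{=1}=0$. To an lc structure we attach the divisors
$$
\Gamma:=B^{>0}+\Supp B^{<0}\qquad\text{and}\qquad F:=\Gamma-B,
$$
where the support is regarded as a reduced divisor. Then $\Gamma$ is a
boundary, $F$ is effective and $p$-exceptional,
$\Supp F=\Supp B^{<0}\subset\lfloor\Gamma\rfloor$, and
\begin{equation}\label{eq2.1}
K_Y+\Gamma+M\sim_\Q qL_Y+F.
\end{equation}
\end{defn}

Let $\mu\colon Y_1\to Y$ be a birational morphism from a smooth projective
variety and define $B_1$ by $K_{Y_1}+B_1=\mu^*(K_Y+B)$. If $B_1$ has simple
normal crossing support, then $(p\circ\mu,B_1,\mu^*M)$ is again an lc structure
of index $q$. We call it the {\em{pull-back}}. The pull-back of a klt structure
is klt.

\begin{ex}\label{ex2.2}
In the situation of Theorem \ref{thm1.1}, take a log resolution
$p\colon Y\to X$ with $Y$ projective. Define $B$ by $K_Y+B=p^*(K_X+\Delta)$ and
put $M=qL_Y-(K_Y+B)$. Then $(p,B,M)$ is an lc structure of index $q$. It is klt
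if $(X,\Delta)$ is klt.
\end{ex}

The next lemma makes up for the absence of ample divisors on $X$.

\begin{lem}\label{lem2.3}
Let $f\colon Y\to X$ be a birational morphism from a smooth projective variety
to a normal proper space, and let $A$ be an effective divisor on $Y$. Then
there exists an effective divisor $A^*$ on $Y$ such that
$$
f_*\OO_Y(G+kA)\subset f_*\OO_Y(kA^*)
$$
for every $f$-exceptional divisor $G$ and every integer $k\geq 0$.
\end{lem}

\begin{proof}
We cover $X$ by finitely many affine varieties $U_j$ which are \'etale over
$X$. On each $U_j$, we choose a nonzero regular function $h_j$ with
$\ddiv h_j\geq (f_*A)|_{U_j}$. Let $b\geq 0$ be an integer which bounds the
order of each $h_j$ along each exceptional prime divisor of $Y_{U_j}\to U_j$.
We put $A^*=A+b\sum E_i$, where the $E_i$ are the $f$-exceptional prime
divisors. Let $\varphi$ be a local section of $f_*\OO_Y(G+kA)$ on $U_j$. Then
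$\varphi h_j^k$ is regular since $U_j$ is normal. Hence $\varphi$ has a pole of
order at most $kb$ along each exceptional divisor. Along the other divisors,
its poles are bounded by $kA$.
\end{proof}

\begin{lem}\label{lem2.4}
For an lc structure on $(X,L)$, the line bundle $L$ is pseudo-effective if and
only if $K_Y+\Gamma+M$ is pseudo-effective.
\end{lem}

\begin{proof}
One implication is clear from \eqref{eq2.1}. Assume that $qL_Y+F$ is
pseudo-effective. Let $A$ be an effective ample divisor and let $\varepsilon>0$
be rational. Then $m(qL_Y+F+\varepsilon A)$ has a nonzero section for a
sufficiently divisible $m>0$. By Lemma \ref{lem2.3} and the projection formula,
so does $m(qL_Y+\varepsilon A^*)$. Now let $\varepsilon$ go to zero.
\end{proof}

We recall what we need from \cite{bchm}. Let $(V,\Delta)$ be a $\Q$-factorial
klt pair with $\Delta$ a $\Q$-divisor. If $V$ is projective and $K_V+\Delta$ is
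not pseudo-effective, then some $(K_V+\Delta)$-MMP ends with a Mori fiber space
(see \cite[Corollary 1.3.3]{bchm}). If $V\to U$ is a projective birational
morphism of normal quasi-projective varieties, then some $(K_V+\Delta)$-MMP
over $U$ ends with a model on which the log canonical divisor is semi-ample
over $U$ (see \cite[Corollary 1.4.2 and Theorem 3.9.1]{bchm}).

\begin{lem}\label{lem2.5}
Let $f\colon Y\to X$ be as in Lemma \ref{lem2.3}, let $G$ be an effective
$f$-exceptional $\Q$-divisor, and let $A$ be an effective ample divisor on $Y$.
Then the following holds for every sufficiently small rational number
$\varepsilon>0$.

Let $(Y,\Delta)$ be a klt pair with $K_Y+\Delta\sim_{\Q,X}G+\varepsilon A$ and
let $U\to X$ be an \'etale morphism from a quasi-projective variety. Then there
is a $(K_Y+\Delta)$-MMP on $Y_U$ over $U$ which ends with a model where the log
canonical divisor is semi-ample over $U$, and which contracts every component
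of the pull-back of $G$.
\end{lem}

\begin{proof}
We take $\varepsilon$ so small that $\coeff_EG>\varepsilon\coeff_EA^*$ for
every component $E$ of $G$. For sufficiently divisible $m$, Lemma \ref{lem2.3}
gives
$$
f_*\OO_Y(m(G+\varepsilon A))\subset f_*\OO_Y(m\varepsilon A^*).
$$
So every component of the pull-back of $G$ lies in the stable base locus of
$K_Y+\Delta$ over $U$. The MMP exists by \cite{bchm}. It does not change the
pluri-log canonical systems, and these have no fixed components on the last
model. Hence all components of the pull-back of $G$ are contracted.
\end{proof}

Finally, we state the existence of minimal models in the form in which we use
it.

\begin{thm}[{\cite[Theorem 1.1]{openai}}]\label{thm2.6}
Let $Y$ be a smooth projective variety, let $\Delta$ be a boundary $\Q$-divisor
with simple normal crossing support, and let $M$ be a nef $\Q$-divisor. Assume
that $K_Y+\Delta+M$ is pseudo-effective. Then there exist a birational map
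$Y\dashrightarrow Z$ to a normal projective variety, whose inverse contracts no
divisor, and a nef $\Q$-Cartier $\Q$-divisor $N$ on $Z$, such that
$$
\mu^*(K_Y+\Delta+M)=g^*N+E_0
$$
on a common resolution $\mu\colon Y_1\to Y$, $g\colon Y_1\to Z$, where $E_0$ is
effective and $g$-exceptional.
\end{thm}

\begin{rem}\label{rem2.7}
Assume that $\lfloor\Delta\rfloor=0$ and that $M$ or $K_Y+\Delta+M$ is big. By
Kodaira's lemma, a positive multiple of $K_Y+\Delta+M$ is $\Q$-linearly
equivalent to $K_Y+\Delta'$ for a klt pair $(Y,\Delta')$ with $\Delta'$ big. In
this case, Theorem \ref{thm2.6} follows from \cite[Theorem 1.2]{bchm}.
\end{rem}

\section{Vanishing theorems}\label{sec3}

In this section, we study the cohomology of divisors which lie between zero and
a log canonical divisor.

We use the Kawamata--Viehweg vanishing theorem in the following form (see
\cite[Theorem 1-2-5 and Remark 1-2-6]{kmm}). Let $(V,\Delta)$ be klt, let
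$\phi\colon V\to Z$ be projective, and let $D$ be a $\Q$-Cartier integral Weil
divisor such that $D-(K_V+\Delta)$ is nef and big over $Z$. Then
$R^i\phi_*\OO_V(D)=0$ for $i>0$.

We first look at a single step of the MMP.

\begin{lem}\label{lem3.1}
Let $(V,\Delta)$ be a quasi-projective $\Q$-factorial klt pair and let
$\phi\colon V\to Z$ be a $(K_V+\Delta)$-negative extremal contraction. Let $D$
be an integral Weil divisor such that
\begin{equation}\label{eq3.1}
D\sim_\Q s(K_V+\Delta)-\Theta,\qquad 0\leq s<1,\qquad 0\leq\Theta\leq\Delta.
\end{equation}
\begin{itemize}
\item[(i)] We have $R^i\phi_*\OO_V(D)=0$ for $i>0$.
\item[(ii)] If $\dim Z<\dim V$ and $s>0$, then $\phi_*\OO_V(D)=0$.
\item[(iii)] If $\phi$ is birational, then $\phi_*\OO_V(D)=\OO_Z(\phi_*D)$.
\item[(iv)] If $\phi$ is small, $\phi^+\colon V^+\to Z$ is its flip, and $D^+$
is the strict transform of $D$, then $R\phi^+_*\OO_{V^+}(D^+)=\OO_Z(\phi_*D)$.
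\end{itemize}
\end{lem}

\begin{proof}
(i) The pair $(V,\Delta-\Theta)$ is klt, and
$$
D-(K_V+\Delta-\Theta)\sim_\Q-(1-s)(K_V+\Delta)
$$
is $\phi$-ample. We apply the Kawamata--Viehweg vanishing theorem.

(ii) We have $D\cdot C<0$ for every contracted curve $C$ which is not contained
in $\Supp\Theta$, and such curves cover a dense open subset of $V$.

(iii) This is clear if $\phi$ is small. Assume that $\phi$ contracts a prime
divisor $E$. Then $Z$ is $\Q$-factorial, and we can write
$$
K_V+\Delta-\phi^*\phi_*(K_V+\Delta)=aE,\qquad
\Theta-\phi^*\phi_*\Theta=bE
$$
with $a>0$ and $b\leq\coeff_E\Theta<1$. Hence $D=\phi^*\phi_*D+(sa-b)E$ with
$sa-b>-1$. If $\varphi$ is a local section of $\OO_Z(\phi_*D)$, then
$\ddiv\varphi+D\geq(sa-b)E$ on $V$. The left hand side is integral, so it is
effective. The opposite inclusion is obvious.

(iv) Since $\phi^+$ is small, we only have to consider the higher direct
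images. We may assume that $Z$ is affine. We take an effective $\Q$-divisor
$H\sim_\Q-(K_V+\Delta)$ such that $(V,\Delta+H)$ is klt. Since
$K_V+\Delta+H\sim_\Q0$, the strict transform $(V^+,\Delta^++H^+)$ is crepant to
$(V,\Delta+H)$, and so it is klt. We have
$$
D^+\sim_\Q K_{V^+}+(\Delta^+-\Theta^+)+(1-s)H^+,
$$
and the boundary on the right hand side lies between $0$ and $\Delta^++H^+$.
The zero divisor is nef and big over $Z$ because $\phi^+$ is birational. So the
Kawamata--Viehweg vanishing theorem applies again.
\end{proof}

Condition \eqref{eq3.1} is preserved when we push forward $D$, $\Delta$, and
$\Theta$ by a flip or a divisorial contraction. Therefore, Lemma \ref{lem3.1}
applies to every step of an MMP.

For the rest of this section, we fix an lc structure $(p\colon Y\to X,B,M)$ of
index $q$ on $(X,L)$ and an effective ample divisor $A$ on $Y$. The following
perturbation puts us in the situation of Lemma \ref{lem3.1}.

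\begin{lem}\label{lem3.2}
Let $\varepsilon>0$ and $0<s<1$ be rational numbers. Then there exist
$\Q$-divisors $0\leq\Theta\leq\Delta$ on $Y$ such that $(Y,\Delta)$ is klt,
$$
\Delta\sim_\Q\Gamma+M+\varepsilon A,\qquad\text{and}\qquad
sqL_Y+\lfloor sF\rfloor\sim_\Q s(K_Y+\Delta)-\Theta.
$$
\end{lem}

\begin{proof}
Since $\Supp F\subset\lfloor\Gamma\rfloor$, there is a small rational number
$\delta>0$ such that $\{sF\}\leq(1-\delta)\Gamma$ and
$\delta\Gamma+M+(1-s)\varepsilon A$ is ample. We take general effective
$\Q$-divisors
$$
A_1\sim_\Q s\varepsilon A\qquad\text{and}\qquad
A_2\sim_\Q\delta\Gamma+M+(1-s)\varepsilon A
$$
with small coefficients. We put $\Theta=\{sF\}+A_1$ and
$\Delta=(1-\delta)\Gamma+A_1+A_2$. The last relation follows from
\eqref{eq2.1}.
\end{proof}

\begin{thm}[Local vanishing]\label{thm3.3}
For every rational number $s$ with $0<s<1$, we have
$$
R^ip_*\bigl(\OO_Y(\lfloor sF\rfloor)/\OO_Y\bigr)=0\qquad\text{for every }i\geq0.
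$$
Moreover, every component of $F$ has a dense open subset each point of which
lies on a rational curve contracted by $p$.
\end{thm}

\begin{proof}
We take $\varepsilon$ as in Lemma \ref{lem2.5} for $G=F$, and then $\Delta$ and
$\Theta$ as in Lemma \ref{lem3.2}. Note that
$K_Y+\Delta\sim_{\Q,X}F+\varepsilon A$. Let $U\to X$ be an \'etale morphism
from an affine variety on which $L$ is trivial. On $Y_U$, the pull-back $D_0$
of $\lfloor sF\rfloor$ satisfies \eqref{eq3.1}. Let
$$
Y_U=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_l
$$
be the MMP of Lemma \ref{lem2.5}, with structure morphisms
$p_j\colon V_j\to U$. Let $D_j$ be the push-forward of $D_0$ to $V_j$ and put
$\mathcal Q_j=\OO_{V_j}(D_j)/\OO_{V_j}$.

Consider a step $V_j\to Z\leftarrow V_{j+1}$, where $V_{j+1}=Z$ in the
divisorial case. We apply Lemma \ref{lem3.1} to $D_j$, and also to the zero
divisor with $s=0$ and $\Theta=0$. It shows that the derived direct images of
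$\mathcal Q_j$ and of $\mathcal Q_{j+1}$ on $Z$ are both equal to the sheaf
$\OO_Z(D_Z)/\OO_Z$, where $D_Z$ is the push-forward of $D_j$. Hence
$Rp_{j*}\mathcal Q_j$ does not depend on $j$. Since all components of $F$ are
contracted, $\mathcal Q_l=0$. This proves the first statement.

The exceptional divisor of a divisorial step is covered by rational curves
contracted by that step (see \cite[Theorem 1]{kawamata}). These curves are
mapped to points of $U$. We take the strict transforms on $Y_U$ of the general
ones and then their images in $Y$. This gives the second statement.
\end{proof}

\begin{thm}[Global vanishing]\label{thm3.4}
If $L$ is not pseudo-effective, then
$$
H^i(Y,\OO_Y(tL_Y))=0
$$
for every $i\geq0$ and every integer $t$ with $0<t<q$.
\end{thm}

\begin{proof}
We put $s=t/q$ and $D=tL_Y+\lfloor sF\rfloor$. By Theorem \ref{thm3.3}, the
projection formula, and the Leray spectral sequence, the sheaf
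$\OO_Y(D)/\OO_Y(tL_Y)$ has no cohomology. So it is enough to show that
$\OO_Y(D)$ has no cohomology.

By Lemma \ref{lem2.4}, $K_Y+\Gamma+M+\varepsilon A$ is not pseudo-effective for
a small rational number $\varepsilon>0$. We take $\Delta$ and $\Theta$ as in
Lemma \ref{lem3.2}. Then $D$ satisfies \eqref{eq3.1}, and there is a
$(K_Y+\Delta)$-MMP which ends with a Mori fiber space $Y'\to Z$. By Lemma
\ref{lem3.1} (i), (iii), and (iv), the cohomology groups of $\OO_Y(D)$ do not
change along this MMP. They vanish on $Y'$ by Lemma \ref{lem3.1} (i) and (ii).
\end{proof}

\section{On line bundles which are not pseudo-effective}\label{sec4}

This section proves Theorem \ref{thm1.5} (i), in a slightly more precise form
which is needed for (ii).

\begin{thm}\label{thm4.1}
Assume that $(X,L)$ has an lc structure of index $q$ and that $L$ is not
pseudo-effective. If $L$ is the pull-back of a line bundle by a morphism from
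$X$ to a proper space of dimension $d$, then $q\leq d+1$.
\end{thm}

\begin{proof}
Let $(p\colon Y\to X,B,M)$ be the lc structure.
\setcounter{step}{0}
\begin{step}\label{step4.1}
First we assume that $Y$ is rationally connected. The function
$t\mapsto\chi(Y,\OO_Y(tL_Y))$ is a polynomial. Its degree is at most $d$ by the
Riemann--Roch theorem, because $L_Y^{d+1}$ is numerically trivial. Its value at
$t=0$ is one, because $H^i(Y,\OO_Y)=0$ for $i>0$. By Theorem \ref{thm3.4}, it
vanishes at every integer $t$ with $0<t<q$. If $q>d+1$, then it has $d+1$
zeros, which is impossible.
\end{step}
\begin{step}\label{step4.2}
In general, let $h\colon Y^0\to T^0$ be the maximal rationally connected
fibration of $Y$ (see \cite[Chapter IV, Section 5]{kollar-rc}). Here $Y^0$ is a
dense open subset of $Y$, the morphism $h$ is smooth and proper with rationally
connected fibers, and every rational curve on $Y$ which meets a very general
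fiber is contained in it. In this step, we show that $L_Y$ is not
pseudo-effective on a very general fiber $Y_\tau$ of $h$.

We take $\Delta\sim_\Q\Gamma+M+\varepsilon A$ and the Mori fiber space
$Y\dashrightarrow Y'\to Z$ as in the proof of Theorem \ref{thm3.4}. There is an
open subset $V\subset Y'$, whose complement has codimension at least two, which
is identified with an open subset of $Y$. Let $y\in V$ be a very general point
and let $\Phi$ be the fiber of $Y'\to Z$ through $y$. Then $y$ lies on a
complete curve $C\subset\Phi\cap V$. We regard $C$ as a curve on $Y$. It is not
contained in $\Supp F$, so
$$
qL_Y\cdot C\leq(K_Y+\Gamma+M)\cdot C<(K_Y+\Delta)\cdot C<0.
$$
The variety $\Phi$ underlies a klt log Fano pair, so it is rationally connected
(see \cite{zhang} and \cite{hacon-mckernan}). Hence its strict transform on
$Y$, and in particular $C$, is contained in the fiber of $h$ through $y$. Thus
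a very general point of $Y_\tau$ lies on a curve in $Y_\tau$ on which $L_Y$ is
negative. This proves the claim.
\end{step}
\begin{step}\label{step4.3}
Let $X_\tau$ be the normalization of $p(Y_\tau)$. The induced morphism
$p_\tau\colon Y_\tau\to X_\tau$ is birational. We check that
$(p_\tau,B|_{Y_\tau},M|_{Y_\tau})$ is an lc structure of index $q$ for the
pull-back of $L$ to $X_\tau$. Since $Y_\tau$ is a general fiber, the only point
which is not obvious is that $F|_{Y_\tau}$ is $p_\tau$-exceptional.

Let $y$ be a general point of a component of $F|_{Y_\tau}$. It belongs to the
open subset of Theorem \ref{thm3.3}, so it lies on a rational curve contracted
by $p$. This curve is contained in $Y_\tau$ and is contracted by $p_\tau$.
Hence $p_\tau$ is not an isomorphism at $y$. Since $X_\tau$ is normal, the
component is $p_\tau$-exceptional.

By Step \ref{step4.2}, we can apply Step \ref{step4.1} to this structure. We
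obtain $q\leq d+1$.\qedhere
\end{step}
\end{proof}

\section{On divisors of coefficient one}\label{sec5}

In this section, we restrict an lc structure to a component of $B^{=1}$.

We recall some properties of differents (see \cite[Chapter 16]{kollar-etal} and
\cite[Proposition 5.51]{km}). Let $(V,S)$ be a $\Q$-factorial plt pair, where
$S$ is a prime divisor. Then $S$ is normal. Let $\Lambda$ be a $\Q$-divisor,
not necessarily effective, whose support does not contain $S$. Take a log
resolution $\beta\colon\widetilde V\to V$, let $T$ be the strict transform of
$S$, and write
$K_{\widetilde V}+T+\widetilde\Lambda=\beta^*(K_V+S+\Lambda)$. The
{\em{different}} is
$$
\Diff_S(\Lambda)=(\beta|_T)_*(\widetilde\Lambda|_T)=\Diff_S(0)+\Lambda|_S.
$$
It satisfies $K_S+\Diff_S(\Lambda)\sim_\Q(K_V+S+\Lambda)|_S$, and its
coefficients are at most one if $(V,S+\Lambda)$ is lc. For every prime divisor
$Q$ on $S$, there is a positive integer $r$, called the {\em{index}} at $Q$,
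with the following properties (see \cite[Proposition 16.6]{kollar-etal}):
\begin{itemize}
\item $\coeff_Q\Diff_S(0)=1-1/r$, and
\item $rD$ is Cartier at the generic point of $Q$ for every integral Weil
divisor $D$ on $V$.
\end{itemize}

The following theorem is the key to Theorem \ref{thm1.5} (ii).

\begin{thm}\label{thm5.1}
Let $(p\colon Y\to X,B,M)$ be an lc structure of index $q>2$ on $(X,L)$ and let
$S$ be a component of $B^{=1}$. Assume that there is a birational morphism
$g\colon Y\to Z$ to a normal projective variety such that
$$
K_Y+\Gamma+M\sim_{\Q,Z}G,
$$
where $G$ is an effective $g$-exceptional $\Q$-divisor with $S\subset\Supp G$.
Then $L_Y|_S$ is not pseudo-effective.
\end{thm}

\begin{proof}
We contract $S$ by an MMP over $Z$ and study the model just before the
contraction.
\setcounter{step}{0}
\begin{step}\label{step5.1}
Let $A$ be a general very ample divisor on $Y$ and let $\varepsilon>0$ be a
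sufficiently small rational number. We take a general effective $\Q$-divisor
$A_1\sim_\Q M+\varepsilon A$ with small coefficients. Then $B$, $A$, and $A_1$
have no common components, and the union of their supports has simple normal
crossings. We put
$$
\Lambda=B-S+A_1-\varepsilon A\qquad\text{and}\qquad
\Delta=\Gamma-S+A_1+\varepsilon A.
$$
Neither divisor contains $S$ in its support. We have
\begin{equation}\label{eq5.1}
K_Y+S+\Lambda\sim_\Q qL_Y,\qquad
\Delta=\Lambda+F+2\varepsilon A,\qquad \Delta\geq\varepsilon A,
\end{equation}
and $K_Y+S+\Delta\sim_{\Q,Z}G+2\varepsilon A$.

The pair $(Y,S+\Delta)$ is dlt. Since $\Delta\geq\varepsilon A$, the divisor
$S+\Delta$ is $\Q$-linearly equivalent to a klt boundary. By Lemma
\ref{lem2.5}, applied to $g$ with $U=Z$, there is a $(K_Y+S+\Delta)$-MMP over
$Z$ which contracts $S$. Let $\phi\colon Y'\to Y''$ be the step which contracts
it. We denote push-forwards to $Y'$ by primes, and we write $L'$ for the
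push-forward of $L_Y$, which is an integral Weil divisor. The pair
$(Y',S'+\Delta')$ is $\Q$-factorial and dlt (see \cite[Corollary 3.44]{km}). In
particular, $(Y',S')$ is plt.
\end{step}
\begin{step}\label{step5.2}
Let $\alpha\colon\widetilde Y\to Y$ and $\beta\colon\widetilde Y\to Y'$ be a
common log resolution and let $T$ be the strict transform of $S$. We write
$$
K_{\widetilde Y}+T+\widetilde\Lambda=\alpha^*(K_Y+S+\Lambda)
\qquad\text{and put}\qquad
\Xi=(\beta|_T)_*(\widetilde\Lambda|_T).
$$
The divisor $S+\Lambda$ has simple normal crossing support and coefficients at
most one. So the coefficients of $\widetilde\Lambda$, and hence those of $\Xi$,
are at most one.

The $\Q$-divisor $R=\alpha^*L_Y-\beta^*L'$ is $\beta$-exceptional. By
\eqref{eq5.1}, we have
$$
\alpha^*(K_Y+S+\Lambda)-\beta^*(K_{Y'}+S'+\Lambda')=qR.
$$
We restrict this to $T$ and push it forward. The result is
$$
\Xi-\Diff_{S'}(\Lambda')=q\,(\beta|_T)_*(R|_T).
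$$
Let $Q$ be a prime divisor on $S'$ and let $r$ be the index at $Q$. Since $L_Y$
is Cartier and $rL'$ is Cartier at the generic point of $Q$, the divisor $rR$
is integral over that point. Therefore,
\begin{equation}\label{eq5.2}
\coeff_Q\bigl(\Xi-\Diff_{S'}(\Lambda')\bigr)\in\frac qr\,\mathbb Z.
\end{equation}
\end{step}
\begin{step}\label{step5.3}
In this step, we prove that
\begin{equation}\label{eq5.3}
\Xi\leq\Diff_{S'}(\Delta').
\end{equation}
We fix $Q$ and $r$ as above. Let $\xi$, $\lambda$, $\delta$, and $a$ be the
coefficients of $Q$ in $\Xi$, $\Diff_{S'}(\Lambda')$, $\Diff_{S'}(\Delta')$,
and $\varepsilon A'|_{S'}$, respectively. We know that $\xi\leq1$,
$\delta\leq1$, and $a\geq0$.

Assume that $Q$ is contained in a component $F_0$ of $F'$. Then $F_0$ has
coefficient one in the effective divisor $\Delta'$, and
$\coeff_Q(F_0|_{S'})\geq1/r$. Hence
$$
\delta\geq\Bigl(1-\frac1r\Bigr)+\frac1r=1\geq\xi.
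$$

Assume next that $Q$ is not contained in $\Supp F'$. By \eqref{eq5.1}, we have
$$
\lambda=\delta-2a\qquad\text{and}\qquad 1\geq\delta\geq1-\frac1r+a.
$$
Thus $a\leq1/r$ and $\lambda\geq1-1/r-a\geq1-2/r$. It follows that
$$
\xi-\lambda\leq\frac2r<\frac qr.
$$
By \eqref{eq5.2}, this implies $\xi\leq\lambda\leq\delta$. So \eqref{eq5.3}
holds in both cases.
\end{step}
\begin{step}\label{step5.4}
Since $S'$ is normal, $\beta|_T$ is an isomorphism outside a closed subset
$\Sigma\subset S'$ of codimension at least two. Since $\dim\phi(S')<\dim S'$, a
general point of $S'$ lies on a complete curve $C\subset S'\setminus\Sigma$
which is contracted by $\phi$. We regard $C$ as a curve on $T$. It is not
contained in the support of the effective divisor $\Diff_{S'}(\Delta')-\Xi$.
Hence
\begin{align*}
q\,\alpha^*L_Y\cdot C&=(K_T+\widetilde\Lambda|_T)\cdot C=(K_{S'}+\Xi)\cdot C\\
&\leq(K_{S'}+\Diff_{S'}(\Delta'))\cdot C=(K_{Y'}+S'+\Delta')\cdot C<0.
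\end{align*}
These intersection numbers make sense because $S'$ is smooth along $C$. Such
curves cover a dense open subset of $T$. So $\alpha^*L_Y|_T$ is not
pseudo-effective, and neither is $L_Y|_S$.\qedhere
\end{step}
\end{proof}

The divisor $S$ may be $p$-exceptional. In order to put an lc structure on it,
we first extract it over $X$. For similar modifications of algebraic spaces,
see \cite{villalobos}.

\begin{lem}[Adjunction]\label{lem5.2}
Let $(p\colon Y\to X,B,M)$ be an lc structure of index $q$ on $(X,L)$ and let
$S$ be a component of $B^{=1}$. Then there exist a normal proper space $X_S$
birational to $S$ and a morphism $\nu\colon X_S\to X$, which agrees with $p|_S$
as a rational map, such that $(X_S,\nu^*L)$ has an lc structure of index $q$.
\end{lem}

\begin{proof}
Let $A$ be an effective ample divisor on $Y$ and take $\varepsilon$ as in Lemma
\ref{lem2.5} for $G=F$. By Lemma \ref{lem3.2}, there is a klt pair $(Y,\Delta)$
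with $K_Y+\Delta\sim_{\Q,X}F+\varepsilon A$. We put
$$
X'=\Proj_X\bigoplus_{m\geq0}p_*\OO_Y(\lfloor m(F+\varepsilon A)\rfloor).
$$
By Lemma \ref{lem2.5}, this algebra is finitely generated, and \'etale locally
on $X$ the space $X'$ is the log canonical model of $(Y,\Delta)$ over $X$. So
$X'$ is a normal proper space, the inverse of $Y\dashrightarrow X'$ contracts
no divisor, and $Y\dashrightarrow X'$ contracts every component of $F$. Since
$A$ is ample, $Y\dashrightarrow X'$ is an open immersion on
$Y\setminus\Supp F$. In particular, it does not contract $S$.

We replace the lc structure by a pull-back for which $p'\colon Y\to X'$ is a
morphism, and we replace $S$ by its strict transform. Every prime divisor on
$X'$ comes from a prime divisor on the original $Y$ outside $\Supp F$. Hence
$B^{<0}$ is $p'$-exceptional. In other words, $(p',B,M)$ is an lc structure of
index $q$ on $X'$.

Let $X_S$ be the normalization of the divisor $p'(S)$ and let
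$p_S\colon S\to X_S$ be the induced birational morphism. We put $B_S=(B-S)|_S$
and $M_S=M|_S$. Then $B_S$ has simple normal crossing support and coefficients
at most one, $M_S$ is nef, and $K_S+B_S+M_S\sim_\Q qL_Y|_S$. Finally,
$p_{S*}B_S$ is effective. This is the effectivity of the boundary in divisorial
adjunction for generalized lc pairs (see \cite[Definition 4.7 and Remark
4.8]{birkar-zhang}), which we apply \'etale locally on $X'$. Thus
$(p_S,B_S,M_S)$ is the required structure.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec6}

We now prove Theorem \ref{thm1.5} and deduce Theorem \ref{thm1.1} and the three
corollaries.

\begin{proof}[Proof of Theorem \ref{thm1.5}]
Statement (i) is Theorem \ref{thm4.1} with $d=n$. We prove (ii). Let
$(p\colon Y\to X,B,M)$ be the lc structure.
\setcounter{step}{0}
\begin{step}\label{step6.1}
We put $F_0=-B^{<0}$. The divisor $K_Y+B^{>0}+M\sim_\Q qL_Y+F_0$ is
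pseudo-effective. By Theorem \ref{thm2.6}, there are birational morphisms
$\mu\colon Y_1\to Y$ and $g\colon Y_1\to Z$ such that
$$
\mu^*(K_Y+B^{>0}+M)=P+E_0,
$$
where $P$ is the pull-back of a nef $\Q$-Cartier $\Q$-divisor on $Z$, and $E_0$
is effective and $g$-exceptional. Every $\mu$-exceptional divisor is
$g$-exceptional. Let $(p_1,B_1,M_1)$ be the pull-back of the lc structure to
$Y_1$. We choose $Y_1$ so that the union of $\Supp B_1$ and all $g$-exceptional
divisors has simple normal crossings.

We put $E=E_0-\mu^*F_0$. Then
\begin{equation}\label{eq6.1}
qL_{Y_1}\sim_\Q P+E.
\end{equation}
Hence $-E$ is $p_1$-nef. Moreover, $p_{1*}E=p_{1*}E_0$ is effective. By the
negativity lemma (see \cite[Lemma 3.39]{km}), $E$ is effective. It follows that
both $E$ and $\mu^*F_0$ are $g$-exceptional. A component of $B_1^{<0}$ is
either $\mu$-exceptional or a component of $\mu^*F_0$. Therefore, $B_1^{<0}$ is
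$g$-exceptional. Since $L$ is not nef, \eqref{eq6.1} shows that $E\neq0$. In
particular, $n\geq2$.
\end{step}
\begin{step}\label{step6.2}
Let $c$ be the largest number such that all coefficients of $B_1+cE$ are at
most one. It is a nonnegative rational number, and it is positive if the
structure is klt. We put
$$
B^\sharp=B_1+cE,\qquad M^\sharp=M_1+cP,\qquad q^\sharp=(1+c)q.
$$
By \eqref{eq6.1}, $(p_1,B^\sharp,M^\sharp)$ is an lc structure of index
$q^\sharp$ on $(X,L)$. By the choice of $c$, some component $S$ of $E$ has
coefficient one in $B^\sharp$.

It is enough to find $W\subsetneq X$ such that $L|_W$ is not pseudo-effective
and $q^\sharp\leq\dim W+1$. If $q^\sharp\leq2$, then any curve $W$ with
$L\cdot W<0$ will do. So we assume that $q^\sharp>2$.
\end{step}
\begin{step}\label{step6.3}
Let $\Gamma^\sharp$ and $F^\sharp$ be the divisors attached to the new
structure. Since $B^\sharp\geq B_1$, the support of $F^\sharp$ is contained in
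that of $B_1^{<0}$. So $F^\sharp$ is $g$-exceptional. By \eqref{eq2.1} and
\eqref{eq6.1},
$$
K_{Y_1}+\Gamma^\sharp+M^\sharp\sim_{\Q,Z}(1+c)E+F^\sharp.
$$
The right hand side is effective and $g$-exceptional, and its support contains
$S$. By Theorem \ref{thm5.1}, $L_{Y_1}|_S$ is not pseudo-effective. We put
$W=p_1(S)\subsetneq X$. Then $L|_W$ is not pseudo-effective, because
pseudo-effectivity is preserved by pull-back under surjective morphisms.

By Lemma \ref{lem5.2}, $(X_S,\nu^*L)$ has an lc structure of index $q^\sharp$.
The line bundle $\nu^*L$ is not pseudo-effective, and it is pulled back from
$W$. By Theorem \ref{thm4.1}, we obtain $q^\sharp\leq\dim W+1$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
By Example \ref{ex2.2}, $(X,L)$ has an lc structure of index $q$. Assume that
$L$ is not nef. Then $q\leq n+1$ by Theorem \ref{thm1.5}. If $L$ is
pseudo-effective, then $q\leq n$ by Theorem \ref{thm1.5} (ii), and $q<n$ in the
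klt case. So none of (a), (b), and (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
The class $qL-K_X$ is numerically trivial, hence nef, and $L$ is not nef. By
Theorem \ref{thm1.1} (a), $q\leq n+1$. Assume that $X$ is not uniruled and take
the structure of Example \ref{ex2.2}. Then $K_Y$ is pseudo-effective by
\cite[Corollary 0.3]{bdpp}. By Lemma \ref{lem2.4}, $L$ is pseudo-effective. So
$q<n$ by Theorem \ref{thm1.1} (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
We put $D=a(K_X+\Delta)$ and $\rho=r/a$. Let $x$ and $y$ be positive integers
with $y>x\rho$. The line bundle $L=xH+yD$ is not nef. For a rational number
$\rho'$ with $0\leq\rho'\leq\rho$, we put $q=1/(a(y-x\rho'))$. Then
$$
qL-(K_X+\Delta)=qx(H+\rho'D)
$$
is nef. By Theorem \ref{thm1.1} (a), $q\leq n+1$. We let $\rho'$ go to $\rho$
and obtain
$$
y-x\rho\geq\frac1{a(n+1)}.
$$
If $\rho$ were irrational, then $y-x\rho$ would take arbitrarily small positive
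values. So we can write $\rho=u/v$ with coprime integers $u\geq0$ and $v>0$. We
choose positive integers $x$ and $y$ with $vy-ux=1$. Then $y-x\rho=1/v$, and
hence $v\leq a(n+1)$.
\end{proof}

For quasi-log schemes, which were introduced in \cite{ambro}, we use the
terminology of \cite[Chapter 6]{fujino-book}.

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Let $V$ be the normalization of an irreducible component of $X$. It is enough
for the first statement to show that the pull-back $L_V$ of $L$ is nef. By
adjunction (see \cite[Theorem 6.3.5]{fujino-book}) and by \cite{fujino-liu},
$[V,\omega_V]$ is a quasi-log canonical pair with a $\Q$-structure, where
$\omega_V$ is the pull-back of $\omega$.

We apply the structure theorem for normal quasi-log canonical pairs (see
\cite[Theorem 1.7]{fujino-slc} and \cite[Theorem 1.3]{fujino-qls}). It gives a
projective birational morphism $p\colon Y\to V$ from a smooth quasi-projective
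variety with
$$
K_Y+B+M_0\sim_\Q p^*\omega_V,
$$
where $B$ satisfies Definition \ref{def2.1} (2) and $M_0$ is a potentially nef
$\Q$-divisor. Since $V$ is proper, $Y$ is projective and $M_0$ is nef. Then
$(p,B,M_0+p^*(qL_V-\omega_V))$ is an lc structure of index $q>\dim V+1$ on
$(V,L_V)$. By Theorem \ref{thm1.5}, $L_V$ is nef.

Now \cite[Theorem 1.1]{fujino-qls} says that $|mL|$ is basepoint-free for all
large $m$ if $L$ is a nef Cartier divisor on a proper quasi-log canonical pair
$[X,\omega]$ and $qL-\omega$ is nef and log big for some $q>0$. This gives the
second statement.
\end{proof}

\section{Comments on the bounds}\label{sec7}

\subsection{Sharpness}\label{subsec7.1}
For $X=\mathbb P^n$ and $L=\OO_{\mathbb P^n}(-1)$, we have $K_X\sim(n+1)L$. So
$q=n+1$ is not allowed in Theorem \ref{thm1.1} (a). Let $X$ be the blow-up of
an abelian variety of dimension $n\geq2$ at a point, with exceptional divisor
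$E$, and put $L=\OO_X(E)$. Then $L$ is effective and is not nef. For a rational
number $b$ with $0\leq b\leq1$, we have
$$
K_X+bE\sim_\Q(n-1+b)L.
$$
The case $b=1$ shows that (b) is sharp, and the case $b<1$ shows that (c) is
sharp. The case $b=0$ shows that the bound $n-1$ in Corollary \ref{cor1.2} is
attained.

\subsection{The classical rationality theorem}\label{subsec7.2}
On a projective manifold, ($\ast$) also follows from the rationality theorem,
since the nef threshold of an ample divisor is positive. This argument does not
extend to proper varieties, although \cite[Theorem 3.5]{km} is stated for them.
There may be no nef and big divisor $H$. Even if there is one, it may be
trivial on a $K_X$-negative curve, and then its threshold is zero. This is why
we prove Theorem \ref{thm1.1} first and deduce the rationality theorem from it.

\subsection{What we do not prove}\label{subsec7.3}
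Theorem \ref{thm1.1} is the numerical consequence of Mori's estimate. Our proof
does not produce a curve $C$ with $0<-(K_X+\Delta)\cdot C\leq n+1$, and we make
no claim about the existence of such a curve when $X$ is not projective. We do
not classify the cases of equality in Corollary \ref{cor1.2}. Finally, Sections
\ref{sec3} and \ref{sec5} both use that the coefficients of $B$ are at most
one. We do not know whether Corollary \ref{cor1.4} extends to quasi-log schemes
with nonempty non-qlc locus, under suitable assumptions on $L$ along that
locus.

\end{document}
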